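\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\cok}{\mathrm{coker}\,}
\newcommand{\cones}{\rightsquigarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hq}{/\!\!/}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Virtual smallness and complete intersections in rational homotopy theory.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenlees, Hess and Shamir defined six complete intersection conditions for the rational cochains on a simply connected space. We show that four of them are equivalent: polynomial growth, multiple periodicity of the diagonal bimodule, virtual smallness of the diagonal, and virtual smallness of all finitely generated modules. The equivalence has a form which needs no Noetherian hypothesis, and the other two conditions are strictly stronger. The characterization by the diagonal holds in every characteristic.
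\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background.}
A module is \emph{virtually small} if the thick subcategory it generates contains a non-zero small object. A Noetherian local ring is a complete intersection precisely when its Ext algebra has polynomial growth \cite{Gu}, and precisely when every non-zero complex with finitely generated homology is virtually small \cite{DGI2,Po}. The second criterion is remarkable because it places no restriction on how the small object is built.

Greenlees, Hess and Shamir \cite{GHS} carried these ideas over to simply connected rational spaces $X$ with $H^*(X)$ Noetherian. Call a finite product of even Eilenberg--MacLane spaces \emph{regular}, and call a map $X\to K$ to a regular space a \emph{normalization} if $C^*(X)$ is small over $C^*(K)$. In their terminology $X$ is
\begin{itemize}
\item \emph{sci} if it is obtained from a regular space by finitely many spherical fibrations;
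\item \emph{gci} if $H_*(\Omega X)$ has polynomial growth;
\item \emph{zci} if there are elements $z_1,\dots,z_c$ of non-zero degree in the centre of the derived category of $C^*(X)$, with $M/z_1/\cdots/z_c$ small whenever $H^*(M)$ is finitely generated;
\item \emph{eci} if, for some normalization, the $C^*(X\times_KX)$-module $C^*(X)$ becomes small after finitely many passages to the cone of a self-map of non-zero degree;
\item \emph{bci} if, for some normalization, $C^*(X)$ is virtually small over $C^*(X\times_KX)$;
\item \emph{qci} if every non-zero module with finitely generated cohomology is virtually small.
\end{itemize}
Their main theorem \cite[7.5]{GHS} asserts that sci, eci and gci are equivalent, and that they are equivalent to zci if $X$ is pure. (Our numbered references are to the 2009 preprint.) In fact gci does not imply sci without a further hypothesis, as Example \ref{eg:notsci} shows. The published version, as described in \cite[1.C]{BGS}, proves the equivalence under a strong Noetherian hypothesis.

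This leaves three questions. Does gci imply eci in general? Do the apparently much weaker conditions bci and qci imply gci? Is purity needed for zci?

\subsection{Contents.}
Our main theorem answers the first two questions, with no hypothesis on the cohomology ring.

\begin{thm}\label{thm:main}
For a simply connected rational space $X$ of finite type the following are equivalent.
\begin{itemize}
\item[(g)] $\pi_*(X)$ is finite dimensional.
\item[(s)] Some space can be obtained both from $X$ and from a point by finitely many fibrations with fibre an odd sphere.
\item[(e)] The $C^*(X\times X)$-module $C^*(X)$ becomes small after finitely many passages to the cone of a self-map of non-zero degree.
\item[(b)] $C^*(X)$ is virtually small over $C^*(X\times X)$.
\item[(q)] Every non-zero $C^*(X)$-module with finite dimensional cohomology is virtually small.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:main}
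If $H^*(X)$ is Noetherian, the gci, eci, bci and qci conditions are equivalent.
\end{cor}

Neither remaining condition can be added to this list, by Example \ref{eg:notsci} and \cite[13.4]{GHS}. For sci spaces the number of cones in (e) can be taken to be $\dim\pi_{od}(X)$ \cite[10.1]{GHS}, but we show that this fails in general.

Condition (q) can be tested on modules with two cells, and we determine exactly which of these pass the test. Let $L=\pi_*(\Omega X)$ be the homotopy Lie algebra. An element $x\in L$ is \emph{Engel} if $\ad x$ is locally nilpotent on $L$.

\begin{thm}\label{thm:engel}
Let $\alpha\colon S^n\to X$ be an essential map to a simply connected rational space of finite type, with $n$ odd, and let $x\in L_{n-1}$ be its adjoint. The $C^*(X)$-module $C^*(S^n)$ is virtually small if and only if $\Q$ is virtually small and $x$ is Engel.
\end{thm}

At most $\mathrm{depth}\,UL\leq\mathrm{cat}(X)$ linearly independent elements of even degree are Engel (Lemma \ref{lem:engelbound} and \cite[\S35]{FHT}). Thus for a hyperbolic finite complex, every essential odd sphere of large dimension gives a module which is not virtually small.

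The argument for the diagonal does not depend on the characteristic. Following \cite{FHTell}, a Hopf algebra is \emph{elliptic} if it has finite depth and polynomial growth.

\begin{thm}\label{thm:modp}
Let $k=\Q$ or $\Fp$, and let $X$ be simply connected with $H^*(X;k)$ of finite type. Then $C^*(X;k)$ is virtually small over $C^*(X\times X;k)$ if and only if $H_*(\Omega X;k)$ is elliptic. In that case (q) holds for $C^*(X;k)$.
\end{thm}

Finally, purity is not needed for zci. Recall that $\alpha\colon S^n\to X$ is a \emph{Gottlieb element} if $(\alpha,1)\colon S^n\vee X\to X$ extends over $S^n\times X$.

\begin{thm}\label{thm:zci}
A gci space in which every element of $\pi_{od}(X)$ is a Gottlieb element is zci.
\end{thm}

This covers all pure gci spaces, and some which are not pure (Example \ref{eg:notpure}). The operators in \cite{GHS} come from Hochschild cohomology relative to the regular base, and Proposition \ref{prop:zciconverse} says exactly when such operators suffice.

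Two questions remain open here. We do not know whether (q) implies ellipticity in characteristic $p$, and we have no description in terms of Sullivan models of the zci condition for arbitrary central operators.

\subsection{Earlier work.}
The implication (g)$\Rightarrow$(q) is contained in \cite[14.3]{GHS}. We also take from \cite{GHS} the idea of adjoining odd generators and the construction of bimodules from spherical fibrations. In characteristic $p$, Benson, Greenlees and Shamir \cite{BGS} proved that gci and eci are equivalent for normalizable spaces, and our use of $p$th powers adapts theirs and that of \cite{Sh}. The chief new points are the implications from (b) and (q) to (g), and the implication from (g) to (e) for arbitrary spaces.

For local rings, the counterpart of qci$\Rightarrow$gci is Pollitz's theorem \cite{Po}, and the counterpart of bci$\Rightarrow$gci is in \cite{Le,BILP}. Cones on classes of degree two serve as test modules in \cite{Po,BILP}. Those proofs rest on cohomological operators over a complete intersection approximating the ring, whereas ours use only the homology of modules over $C_*(\Omega X)$. Brown and Lyle \cite{BL} have recently extended Gulliksen's growth theorem to local DGAs. Briggs, Iyengar and Stevenson \cite[\S7]{BIS} propose proxy-smallness of the diagonal as a definition of complete intersection for ring spectra, and raise the comparison with other definitions. For cochains on a simply connected finite complex this condition is (b), so Theorem \ref{thm:modp} identifies it with the growth condition.

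\subsection{The layout of the paper.}
Sections \ref{sec:conv} and \ref{sec:morita} collect standard material. Section \ref{sec:induced} gives an obstruction to virtual smallness, which is applied to spheres in Section \ref{sec:spheres} and to the diagonal in Section \ref{sec:diagonal}. Section \ref{sec:converse} proves the implications in the other direction. Section \ref{sec:zci} treats the zci condition, and Section \ref{sec:examples} contains the examples.

\section{Conventions.}\label{sec:conv}

\subsection{Spaces and modules.}
Coefficients are in $k=\Q$ or $\Fp$. Apart from fibres of maps, all spaces are simply connected with cohomology of finite type. When $k=\Q$ they are rational and $C^*(X)$ is a Sullivan model.

Modules over a DGA are objects of its derived category, and functors on them are derived. A module is \emph{finite} if its total homology is finite dimensional. We write $M\models N$, and say that $M$ \emph{finitely builds} $N$, if $N$ lies in the thick subcategory generated by $M$. We write $M\cones N$ if, up to suspension, $N$ is obtained from $M$ by finitely many passages to the cone of a self-map of non-zero degree. If $M\cones N$ and $H^*(M)$ is non-zero and bounded below, then so is $H^*(N)$.

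\subsection{Hopf algebras.}
Hopf algebras are graded, connected, cocommutative and of finite type, and modules over them are graded. We use freely that $H$ is free over any Hopf subalgebra, and that normal Hopf subalgebras $K$ correspond to quotient Hopf algebras $H\hq K=H\otimes_Kk$ \cite{MM}. The \emph{depth} of $H$ is the least $i$ with $\Ext^i_H(k,H)\neq0$, and is infinite if there is none. The next two facts are well known.

\begin{lemma}\label{lem:locfin}
Suppose $H$ has an infinite dimensional normal Hopf subalgebra $K$ which is the union of an increasing sequence of finite dimensional Hopf subalgebras $K_n$. Then $H$ has infinite depth.
\end{lemma}

\begin{proof}
Since $H$ is free over the Frobenius algebra $K_n$, the graded group $\Ext^*_{K_n}(k,H)$ is the $K_n$-socle of $H$. This vanishes below the top degree of $K_n$, which tends to infinity. The Milnor sequence gives $\Ext^*_K(k,H)=0$, and the Hochschild--Serre spectral sequence gives $\Ext_H^*(k,H)=0$.
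\end{proof}

\begin{cor}\label{cor:lie}
Let $L$ be a positively graded rational Lie algebra of finite type. If $UL$ has finite depth and $L_{ev}$ is finite dimensional, then $L$ is finite dimensional. In particular this holds if $UL$ is elliptic.
\end{cor}

\begin{proof}
For large $n$ the ideal $L_{>n}$ lies in odd degrees, so its enveloping algebra is exterior. It is finite dimensional by Lemma \ref{lem:locfin}. For the last statement, polynomial growth makes $L_{ev}$ finite dimensional by the Poincar\'e--Birkhoff--Witt (PBW) theorem.
\end{proof}

\section{The Morita context.}\label{sec:morita}

We shall move all questions of finite building to the loop space. Put
$$R=C^*(X),\qquad A=\Hom_R(k,k)\simeq C_*(\Omega X),\qquad H=H_*(\Omega X),$$
and consider the exact functor $\Phi=\Hom_R(\cdot,k)$ from $R$-modules to $A$-modules. The following facts are standard; see \cite{DGI1} and \cite[\S\S6--8, 20]{FHT}.
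\begin{itemize}
\item[(M1)] If $H^*(M)$ is bounded below then $M$ has a minimal semifree resolution, and $H_*(\Phi M)$ is dual to its space of generators. Thus $M$ is zero if and only if $\Phi M$ is zero, and $M$ is small if and only if $\Phi M$ is finite.
\item[(M2)] Over either $R$ or $A$, the finite modules are those finitely built by $k$. The functor $\Phi$ is an anti-equivalence from finite $R$-modules to small $A$-modules.
\item[(M3)] For a map $Y\to X$, the Eilenberg--Moore theorem identifies $\Phi C^*(Y)$ with the chains on the fibre, $A\otimes_{C_*(\Omega Y)}k$. If $J=H_*(\Omega Y)$ injects into $H$, its homology is therefore the $H$-module $H\otimes_Jk$.
\item[(M4)] If $N$ and $P$ are $A$-modules with $\Ext^*_H(H_*N,H_*P)=0$, then $\Hom_A(N,P)\simeq0$.
\end{itemize}
In particular, if $M$ is virtually small then $\Phi M$ finitely builds a non-zero finite module. The converse holds if $M$ is finite.

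\begin{lemma}\label{lem:depth}
If $k$ is virtually small over $R$ then $H$ has finite depth.
\end{lemma}

\begin{proof}
There is a non-zero $A$-module $N$ which is both small and finite. Since it is small, $\Hom_A(N,A)\not\simeq0$. Since $k\models N$, it follows that $\Hom_A(k,A)\not\simeq0$, and (M4) applies.
\end{proof}

\section{Induced modules and finite building.}\label{sec:induced}

To show that $N$ builds no finite module, we confine the homology of everything it finitely builds to an abelian category of infinite dimensional modules. The first step is a variant of Ringel's process of simplification \cite{Ri}.

\subsection{Closure under extensions.}
Let $H$ be a graded algebra. Let $\cC$ be a full subcategory of graded $H$-modules which contains $0$ and is closed under isomorphisms, shifts, and kernels and cokernels of maps between its objects. Let $\cE$ consist of the modules having a finite filtration with subquotients in $\cC$.

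\begin{lemma}\label{lem:wide}
The category $\cE$ is closed under kernels, cokernels, extensions and retracts.
\end{lemma}

\begin{proof}
Extensions are clear, and a retract is the kernel of an idempotent. Let $f\colon M_1\to M_2$ be a map in $\cE$.

First suppose $M_1\in\cC$. We show that $\ker f\in\cC$ and $\cok f\in\cE$ by induction on the length of a filtration of $M_2$. Write $0\to M_2'\to M_2\to C\to0$ with $C\in\cC$ and $M_2'$ shorter. Let $g\colon M_1\to C$ be the composite, and let $f'\colon\ker g\to M_2'$ be the restriction of $f$. Then $\ker g\in\cC$, $\ker f=\ker f'$, and $\cok f$ is an extension of $\cok g$ by $\cok f'$.

In general we use induction on the length of a filtration of $M_1$, with first term $C\in\cC$. By the previous case $\ker(f|_C)$ and $M_2/f(C)$ lie in $\cE$. The induced map $\bar f\colon M_1/C\to M_2/f(C)$ has the same cokernel as $f$, and $\ker f$ is an extension of $\ker\bar f$ by $\ker(f|_C)$.
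\end{proof}

\subsection{The obstruction.}
Let $J$ be a connected graded algebra. An element of a $J$-module is \emph{invariant} if it is killed by $J_{>0}$. A module is \emph{torsion} (that is, semi-artinian) if each of its non-zero quotients has a non-zero invariant. Torsion modules are closed under submodules, quotients, extensions and sums, and they have no non-zero maps to a module without invariants. The next result is modelled on Kashiwara's theorem for $D$-modules supported on a subvariety.

\begin{prop}\label{prop:induced}
Let $A$ be a DGA with connected homology algebra $H$, and let $J\subseteq K\subseteq H$ be graded subalgebras with $H$ free as a right $K$-module. Put $C=H\otimes_Kk$. Suppose that $C_{>0}$ is non-zero and has no non-zero $J$-invariants.

If $N$ is an $A$-module with $H_*N\cong H\otimes_KP$, where the $K$-module $P$ is torsion over $J$, then $N$ finitely builds no non-zero finite module.
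\end{prop}

\begin{proof}
For any $K$-module $P'$, let $F_n$ be the image of $H_{\leq n}\otimes P'$ in $H\otimes_KP'$. By freeness $F_0=P'$ and $F_n/F_{n-1}=C_n\otimes P'$. An element $a\in H_e$ maps $F_n$ to $F_{n+e}$, and induces $a\otimes1$ on these subquotients. If $m\in F_n\setminus F_{n-1}$ with $n>0$ and $J_{>0}m\subseteq P'$, the class of $m$ in $C_n\otimes P'$ therefore exhibits a non-zero invariant of $C_n$. Hence
$$(H\otimes_KP')/P'\ \mbox{ has no non-zero $J$-invariants.}$$

Let $\cC$ consist of the modules isomorphic to $H\otimes_KP'$ for a $K$-module $P'$ which is torsion over $J$. By the displayed statement, any $H$-map $H\otimes_KP''\to H\otimes_KP'$ between two of them takes $P''$ into $P'$, and so is induced from a $K$-map. Induction is exact, so $\cC$ is closed under kernels and cokernels.

By Lemma \ref{lem:wide} and the long exact sequence, the $A$-modules with homology in $\cE$ form a thick subcategory, and it contains $N$. Now $C$ is infinite dimensional, since otherwise its top degree would consist of invariants. Every non-zero object of $\cE$ contains a non-zero object of $\cC$, and is therefore infinite dimensional.
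\end{proof}

\section{Spheres and Engel elements.}\label{sec:spheres}

In this section $k=\Q$, so that $H=UL$. We prove Theorem \ref{thm:engel} and deduce that (q) implies (g).

\subsection{The test modules.}
Write $S_\alpha$ for the finite $R$-module $C^*(S^n)$, and put $N=\Phi S_\alpha$. By (M3), $H_*N=H/Hx$. Thus $N$ is the cone of right multiplication by $x$ on $A$.

\begin{proof}[Proof of Theorem \ref{thm:engel}]
Suppose $S_\alpha$ is virtually small. Then so is $\Q$, since $\Q\models S_\alpha$. Consider the graded Lie subalgebra
$$\mathfrak k=\{y\in L\mid(\ad x)^my=0\mbox{ for some }m\},$$
and put $J=\Q[x]$ and $K=U\mathfrak k$. Then $H_*N=H\otimes_KP$ with $P=K/Kx$. The action of $x$ on $P$ is induced by $\ad x$, so it is locally nilpotent and $P$ is torsion.

The PBW filtration of $C=H\otimes_K\Q$ has subquotients $\Lambda^j(L/\mathfrak k)$, on which $x$ acts through $\ad x$. By construction $\ad x$ is injective on $L/\mathfrak k$. It is then injective on $(L/\mathfrak k)^{\otimes j}$ for $j\geq1$, as one sees from the terms whose first factor has greatest degree. In characteristic zero $\Lambda^j(L/\mathfrak k)$ is a submodule of this tensor power, so $x$ is injective on $C_{>0}$. Since $N$ finitely builds a non-zero finite module, Proposition \ref{prop:induced} forces $C_{>0}=0$. Thus $\mathfrak k=L$ and $x$ is Engel.

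Conversely, suppose that $x$ is Engel and that $W$ is a non-zero small finite $R$-module. Since $\ad x$ is locally nilpotent on $H$, the powers of $x$ form an Ore set. The localization $H[x^{-1}]$ is flat over $H$, and $H[x^{-1}]\otimes_H\Q=0$. If $P$ is an $A$-module with $\Hom_A(N,P)\simeq0$, then $x$ is bijective on $H_*P$. Hence $\Ext_H^*(\Q,H_*P)=0$, and $\Hom_A(\Q,P)\simeq0$ by (M4).

Because $N$ is small, this means that $\Q$ lies in the localizing subcategory generated by $N$, and hence so does the finite module $\Phi W$. A small object in the localizing subcategory generated by a small object is finitely built by it \cite{Ne}. Thus $N\models\Phi W$, and $S_\alpha\models W$ by (M2).
\end{proof}

\subsection{Counting Engel elements.}
The following bound is due to F\'elix, Halperin and Thomas \cite{FHTengel}, \cite[\S36]{FHT}. We include a proof for completeness.

\begin{lemma}\label{lem:engelbound}
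If $x_1,\dots,x_r$ are linearly independent homogeneous Engel elements of even degree, then $H=UL$ has depth at least $r$.
\end{lemma}

\begin{proof}
For $n\geq\max|x_i|$ put $I=L_{>n}$ and $G_n=U(L/I)$. We claim that $\Ext^j_{G_n}(M,G_n)=0$ for $j<r$ whenever each $x_i$ is locally nilpotent on $M$. Such a module is a transfinite extension of cyclic ones, so we may suppose $M$ is cyclic. For the PBW filtration, $\gr M$ is then killed by a regular sequence $x_1^m,\dots,x_r^m$ of the Noetherian ring $\gr G_n=\Lambda(L/I)$. Thus $\Ext^j_{\gr G_n}(\gr M,\gr G_n)=0$ for $j<r$, and the claim follows from the spectral sequence of a good filtration \cite[Chapter 2]{Bj}.

The claim applies to $\Tor^H_q(G_n,\Q)=H_q(I)$, since $x_i$ acts through the adjoint action on the Chevalley--Eilenberg complex of $I$. The spectral sequence
$$\Ext^j_{G_n}(\Tor_q^H(G_n,\Q),G_n)\Longrightarrow\Ext_H^{j+q}(\Q,G_n)$$
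gives $\Ext^j_H(\Q,G_n)=0$ for $j<r$. Finally $H$ is the inverse limit of the surjective tower of the $G_n$, so the Milnor sequence gives the same vanishing for $H$.
\end{proof}

\begin{cor}\label{cor:qg}
If $\Q$ and all the modules $S_\alpha$ are virtually small, then $\pi_*(X)$ is finite dimensional.
\end{cor}

\begin{proof}
The depth of $H$ is finite by Lemma \ref{lem:depth}. Every homogeneous element of $L_{ev}$ is Engel by Theorem \ref{thm:engel}, so $L_{ev}$ is finite dimensional by Lemma \ref{lem:engelbound}. Now apply Corollary \ref{cor:lie}.
\end{proof}

\section{Virtual smallness of the diagonal implies polynomial growth.}\label{sec:diagonal}

In this section $k$ is $\Q$ or $\Fp$, and we prove the following.

\begin{thm}\label{thm:diagonal}
If $C^*(X)$ is virtually small over $C^*(X\times X)$, then $H=H_*(\Omega X)$ is elliptic.
\end{thm}

\subsection{Strategy.}
Finite depth allows us to factor out central elements of $H$ until none remain, while removing only a subalgebra of polynomial growth. Proposition \ref{prop:induced} then shows that nothing is left.

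We use the adjoint action of a Hopf algebra on itself. Its invariants form the graded centre, and by cocommutativity the coproduct is equivariant for it.

\subsection{Removing the centre.}
\begin{lemma}\label{lem:centre}
A Hopf algebra $H$ of finite depth has a normal Hopf subalgebra $K$ such that $K$ has polynomial growth, $K$ is torsion for the adjoint action of $H$, and the centre of $H\hq K$ is $k$.
\end{lemma}

\begin{proof}
Put $G_0=H$. If $G_i$ has a non-zero central element of positive degree, choose one, $z$, of least degree. It is primitive. Otherwise its reduced coproduct would be a non-zero invariant tensor, and the terms whose first factor has greatest degree would provide a central element of smaller positive degree. Thus $z$ generates a central Hopf subalgebra $Z_i$, which is polynomial or finite dimensional. Put $G_{i+1}=G_i\hq Z_i$.

The module $\Ext^*_{Z_i}(k,G_i)$ is a shift of $G_{i+1}$. It lies in $\Ext^1$ if $Z_i$ is polynomial and in $\Ext^0$ otherwise. By change of rings, the depth drops by one at a polynomial step and is unchanged at the other steps. There are thus only finitely many polynomial steps. If the process did not terminate, then for large $i$ the Hopf kernels of the maps $G_i\to G_j$ would form a strictly increasing sequence of finite dimensional normal Hopf subalgebras of $G_i$. This contradicts Lemma \ref{lem:locfin}. Hence some $G_m$ has centre $k$.

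Let $K_i$ be the Hopf kernel of $\pi_i\colon H\to G_i$, and put $K=K_m$. Its Hilbert series is the product of those of the $Z_i$, so it has polynomial growth.

Suppose inductively that $K_i$ is torsion, and let $T$ be the largest torsion submodule of $K_{i+1}$. Consider the equivariant map
$$\rho\colon K_{i+1}\lra(Z_i)_{>0}\otimes K_{i+1},\qquad\rho(a)=(\pi_i\otimes1)\Delta a-1\otimes a.$$
Its kernel is $K_i$, and $H$ acts trivially on $Z_i$. Hence $\rho^{-1}((Z_i)_{>0}\otimes T)$ is torsion, and so lies in $T$. The second factors of $\rho(a)$ have smaller degree than $a$, so induction on the degree gives $T=K_{i+1}$.
\end{proof}

\subsection{The proof.}
Base change along $X\times *\to X\times X$ takes the diagonal module to $k$, by the Eilenberg--Moore theorem. It preserves smallness, and by (M1) it kills no non-zero small module. Thus $k$ is virtually small over $C^*(X)$, and $H$ has finite depth by Lemma \ref{lem:depth}. Choose $K$ as in Lemma \ref{lem:centre}.

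We apply Proposition \ref{prop:induced} to the chains on $\Omega(X\times X)$, with homology $H'=H\otimes H$. Take the Hopf subalgebras
$$J=\Delta(H)\ \subseteq\ K'=(K\otimes1)J\ \subseteq\ H'.$$
Here $K'$ is a Hopf subalgebra because $K\otimes1$ is normal. The map $a\otimes b\mapsto(a\otimes1)\Delta b$ is a bijection of $H\otimes H$, and it gives identifications
$$H'\otimes_Jk\cong H,\qquad P:=K'\otimes_Jk\cong K,\qquad C:=H'\otimes_{K'}k\cong H\hq K.$$
In each case $J\cong H$ acts by the adjoint action. Thus $P$ is torsion and $C_{>0}$ has no non-zero invariants.

By (M3), $\Phi C^*(X)$ has homology $H'\otimes_Jk=H'\otimes_{K'}P$. By hypothesis it finitely builds a non-zero finite module. Proposition \ref{prop:induced} forces $C=k$, so $H=K$ has polynomial growth. \qed

\section{Polynomial growth implies virtual smallness.}\label{sec:converse}

We now construct small modules. Rationally we first pass to a space with only odd homotopy, and in characteristic $p$ we use $p$th powers of central elements.

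\subsection{The rational case.}
\begin{prop}\label{prop:gs}
Condition (g) implies (s).
\end{prop}

\begin{proof}
Map a wedge of odd spheres to $X$ by a basis of $\pi_{od}(X)$. The homotopy Lie algebra of the wedge is free on even generators, so the wedge has homotopy only in odd degrees. Since $\pi_*(X)$ is bounded, the map factors through a Postnikov section $Y$ of the wedge.

Now $\pi_*(Y)$ is finite dimensional and odd, and it maps onto $\pi_{od}(X)$. By the long exact sequence, the fibre of $Y\to X$ also has finite dimensional homotopy in odd degrees. The minimal model of $Y$, and the minimal relative model of $Y\to X$, therefore each have finitely many generators, all odd. Adjoining them one at a time gives the required fibrations.
\end{proof}

\begin{prop}\label{prop:se}
Suppose (s) holds, and let $X\to K$ be any map to a $2$-connected regular space, possibly a point. Then $C^*(X)\cones W$ over $C^*(X\times_KX)$ for some small module $W$. Furthermore, (q) holds.
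\end{prop}

\begin{proof}
Let $Y$ be the space given by (s). Put $Q=C^*(K)$, and choose relative Sullivan algebras
$$Q\lra R\lra S=R\otimes\Lambda(u_1,\dots,u_s)$$
modelling $Y\to X\to K$, with each $u_j$ odd. Adjoining $u_j$ forms the cone of multiplication by $du_j$. Hence $R\cones S$ over $R$, and so also over $R\otimes_QR$.

Next we follow \cite[\S10]{GHS}. The fibre of $Y\to K$ has finite dimensional homotopy in odd degrees at least $3$. We may therefore use a model $Q\otimes\Lambda(w_1,\dots,w_t)$ for $S$ with each $w_j$ odd of codegree at least $3$. Put $S_j=Q\otimes\Lambda(w_1,\dots,w_j)$ and $D_j=S\otimes_{S_j}S$. Then
$$D_j\simeq D_{j-1}[z],\qquad dz=w_j\otimes1-1\otimes w_j.$$
The self-map $\partial/\partial z$ has non-zero degree and is surjective with kernel $D_{j-1}$. Thus
$$S=D_t\cones D_0=S\otimes_QS$$
over $S\otimes_QS$. Since $S$ is small over $R$, the module $W=S\otimes_QS$ is small over $R\otimes_QR$, and $R\cones S\cones W$.

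For (q), take $K$ to be a point and let $M$ be a non-zero finite $R$-module. Then $M\cones M'=S\otimes_RM$, which is a non-zero finite $S$-module. Tensoring the second construction with $M'$ gives $M'\cones S\otimes_{\Q}M'$. This is a non-empty finite sum of suspensions of $S$, so it is non-zero and small over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:gs} and \ref{prop:se} give (g)$\Rightarrow$(s)$\Rightarrow$(e) and (s)$\Rightarrow$(q). Clearly (e)$\Rightarrow$(b). Theorem \ref{thm:diagonal} and Corollary \ref{cor:lie} give (b)$\Rightarrow$(g), and Corollary \ref{cor:qg} gives (q)$\Rightarrow$(g).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The Koszul complex on a system of parameters of $H^*(X)$ shows that $\Q$ is virtually small. By Lemma \ref{lem:depth} and Corollary \ref{cor:lie}, gci is therefore equivalent to (g).

A system of parameters gives a normalization $X\to K$ \cite[3.2]{GHS}, and after squaring the parameters $K$ is $2$-connected. Thus gci implies eci by Propositions \ref{prop:gs} and \ref{prop:se}, and eci implies bci. For any regular $K$, the fibre $\Omega K$ of $X\times_KX\to X\times X$ is a finite product of odd spheres. Small $C^*(X\times_KX)$-modules are therefore small over $C^*(X\times X)$, and bci implies (b).

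Finally qci implies (q). Conversely, a non-zero module with finitely generated cohomology finitely builds its Koszul complex on the parameters, which is non-zero and finite. Thus (q) implies qci.
\end{proof}

\subsection{Characteristic $p$.}
The next lemma adapts the argument with $p$th powers in \cite{Sh,BGS}. We lift to a truncated Hochschild complex, which removes the need for a finiteness hypothesis on $X$.

\begin{lemma}\label{lem:selfmap}
Let $A$ be a DGA over $\Fp$, and let $z$ be central in $H=H_*A$, of even degree if $p$ is odd. Every small $A$-module $N$ has a self-map inducing multiplication by a power of $z$ on $H_*N$.
\end{lemma}

\begin{proof}
Let $B_n$ be the part of the bar resolution of the bimodule $A$ with at most $n$ bars. The complex $E_n=\Hom_{A\otimes A^{op}}(B_n,A)$ is a quotient DGA of the Hochschild cochains, and $E_0=A$. The kernel $I_n$ of $E_n\to E_{n-1}$ has homology a shift of $\Hom(H^{\otimes n},H)$, and $E_n$ acts on it through $E_0$, by multiplying values.

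Suppose a cycle of $E_{n-1}$ lifts $z^q$, and let $\zeta\in E_n$ be any preimage. Then $u=d\zeta$ is a cycle of $I_n$, and the class of
$$d(\zeta^p)=\sum_i\zeta^iu\,\zeta^{p-1-i}$$
in $H_*(I_n)$ is $pz^{q(p-1)}[u]=0$. Hence $\zeta^p$ can be corrected by an element of $I_n$ to give a cycle. By induction, $z^{p^n}$ lifts to a map of bimodules $\zeta_n\colon B_n\to A$.

Since $N$ is small, the augmentation $B_{n-1}\otimes_AN\to N$ has a section for some $n\geq1$. Consider the composite
$$N\lra B_{n-1}\otimes_AN\lra B_n\otimes_AN\xrightarrow{\ \zeta_n\otimes1\ }N.$$
The $E^1$-term for the bar filtration of $B_n\otimes_AN$ is the truncated bar resolution of $H_*N$, so the $E^2$-term is concentrated in filtrations $0$ and $n$. The image of $m\in H_*N$ in $H_*(B_n\otimes_AN)$ has filtration less than $n$, and so comes from some $\sum h_i\otimes m_i\in H\otimes H_*N$. The augmentation shows that $\sum h_im_i=m$. The composite therefore sends $m$ to $\sum h_iz^{p^n}m_i=z^{p^n}m$.
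\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modp}]
One direction is Theorem \ref{thm:diagonal}. For $k=\Q$ the rest follows from Corollary \ref{cor:lie} and Theorem \ref{thm:main}, so suppose $k=\Fp$ and $H$ is elliptic. We use the theorem of F\'elix, Halperin and Thomas \cite{FHTell} that an elliptic Hopf algebra in characteristic $p$ is a finitely generated module over a central polynomial subalgebra $k[z_1,\dots,z_c]$.

Let $M$ be a non-zero finite $R$-module, and put $N_0=\Phi M$. Define $N_j$ to be the cone of a self-map of $N_{j-1}$ inducing a power of $z_j$, as in Lemma \ref{lem:selfmap}. Inductively $N_j$ is small, and $H_*N_j$ is finitely generated and killed by powers of $z_1,\dots,z_j$. It is non-zero because $z_j$ has positive degree and $H_*N_{j-1}$ is bounded below. Thus $N_c$ is non-zero and finite, and $M$ is virtually small. This proves (q).

In particular $R$ finitely builds a non-zero finite module $W$, and it still does so after restriction to $C^*(X\times X)$ along the diagonal. The previous paragraph applies equally to $X\times X$, so $W$ is virtually small over $C^*(X\times X)$. Hence so is $R$.
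\end{proof}

\section{The zci condition.}\label{sec:zci}

We return to $k=\Q$, and take $R$ to be a minimal model. A homotopy class is a linear form on the generators of $R$. It is a Gottlieb element exactly when it is the reduction modulo $R^{>0}$ of a derivation of $R$ commuting with $d$ \cite[\S29]{FHT}. In a pure model the partial derivatives with respect to the odd generators are such derivations.

\subsection{Operators from Gottlieb elements.}
The construction of Hochschild classes below is in the spirit of \cite{FT}.

\begin{proof}[Proof of Theorem \ref{thm:zci}]
Let $\alpha\in\pi_n(X)$ be non-zero with $n$ odd, and let $\theta$ be a corresponding derivation. Make $E=\Lambda(e)\otimes R$, with $e$ of codegree $n$, into a bimodule. The right action is the usual one, and the left action is through the map of DGAs $r\mapsto r+e\theta(r)$. The exact sequence
$$0\lra eR\lra E\lra R\lra0$$
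defines a Hochschild class, and hence an element $\zeta$ of degree $n-1$ in the centre of the derived category. Since $E\otimes_R\Q=S_\alpha$, the fibre of $\zeta$ on $\Q$ is $S_\alpha$. By (M3), $\zeta$ acts on $\Q$ as a non-zero multiple of the adjoint $x\in L_{n-1}$ of $\alpha$.

We thus obtain $\zeta_1,\dots,\zeta_c$ acting on $\Q$ as a basis $x_1,\dots,x_c$ of $L_{ev}$. These elements are central in $H$, and $H$ is a finitely generated module over $\Q[x_1,\dots,x_c]$ by PBW.

Suppose $H^*(M)$ is finitely generated. The Koszul complex $M'$ of $M$ on a system of parameters is finite, so $H_*\Phi M'$ is finitely generated over the Noetherian ring $H$. The parameters act as zero on $H_*\Phi$ of any module, so $H_*\Phi M$ is a quotient of $H_*\Phi M'$ and is finitely generated too.

By naturality, $\zeta_j$ induces multiplication by $\pm x_j$ on $H_*\Phi$ of any module. Inductively, $H_*\Phi(M/\zeta_1/\cdots/\zeta_j)$ is finitely generated and killed by powers of $x_1,\dots,x_j$. For $j=c$ it is finite dimensional, so $M/\zeta_1/\cdots/\zeta_c$ is small by (M1).
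\end{proof}

\subsection{A converse.}
Suppose now that $R=\Lambda V\otimes\Lambda W$ is minimal, with $V$ even, $W$ odd, both finite dimensional, and $dV=0$. This is the standard form of an sci space \cite[8.4]{GHS}. Put $HH^*(X|KV)=\Ext^*_{R\otimes_{\Lambda V}R}(R,R)$.

\begin{prop}\label{prop:zciconverse}
The space $X$ satisfies the zci condition with operators from $HH^*(X|KV)$ if and only if every element of $\pi_{od}(X)$ is the reduction of a derivation which commutes with $d$ and vanishes on $V$.
\end{prop}

\begin{proof}
If $\theta$ vanishes on $V$, the bimodule $E$ above is a module over $R\otimes_{\Lambda V}R$. This gives one direction.

Conversely, let $T$ be the module of $\Lambda V$-linear derivations of $R$, shifted so that it has a basis $\xi_1,\dots,\xi_c$ in even degrees, where $c=\dim W$. The standard resolution of the diagonal identifies $HH^*(X|KV)$ with the homology of $\prod_j\mathrm{Sym}^j_R(T)$. The action on $\Q$ factors through the reduction of this complex to $\Q[\xi_1,\dots,\xi_c]$.

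Suppose $T$ has no basis of cycles. Choose a basis with $d\xi_i=\sum c_{ij}\xi_j$ and all $c_{ij}\in R^{\geq r}$, where $r\geq2$ is as large as possible. The coefficients of codegree $r$ are cocycles. They are not all coboundaries, since otherwise a change of basis would increase $r$. They therefore define a non-zero derivation
$$\Q[\xi]\lra H^r(X)\otimes\Q[\xi].$$
Considering the terms with coefficients in $R^r$, we see that this derivation kills the reduction of every Hochschild cycle.

Choose a non-zero component $\delta\colon\Q[\xi]\to\Q[\xi]$, and a homogeneous linear form $\eta$ with $\delta\eta\neq0$. Since $\delta$ has non-zero degree, the linear form $\delta\eta$ is not a multiple of $\eta$. If $m\geq1$ and $\eta\nmid G$, then
$$\delta(\eta^mG)=\eta^{m-1}(mG\,\delta\eta+\eta\,\delta G)\neq0.$$
Thus $\ker\delta$ embeds in $\Q[\xi]/(\eta)$. The image of $HH^*(X|KV)$ in $H$ therefore has dimension $O(n^{c-1})$ in degrees up to $n$, whereas the dimension of $H$ in these degrees has order $n^c$.

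On the other hand, if $\Q/z_1/\cdots/z_s$ is small, then $H$ is a finitely generated module over the subalgebra generated by the $z_i$. This follows by descending induction along the cones, using the graded Nakayama lemma. The $z_i$ cannot therefore all come from $HH^*(X|KV)$.
\end{proof}

\section{Examples.}\label{sec:examples}

\subsection{Separating gci from sci.}
The first example is a standard elliptic Sullivan algebra; compare \cite[\S32]{FHT}.

\begin{example}\label{eg:notsci}
Let $X$ have model $\Lambda(a_2,x_3,u_3,b_4,v_5,w_7)$, with
$$da=dx=0,\quad du=a^2,\quad db=ax,\quad dv=ab-ux,\quad dw=b^2-2vx.$$
The associated pure algebra has relations $a^2,ab,b^2$, so $H^*(X)$ is finite dimensional and $X$ is gci. An sci space has a model whose even generators are cocycles \cite[8.4]{GHS}, so its Hurewicz map is injective in even degrees. Here $\pi_4(X)\neq0$ and $H^4(X)=0$, so $X$ is not sci. The argument of \cite[\S12.1]{GHS} does not apply because Noetherian cohomology is not inherited by Postnikov sections.

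By Corollary \ref{cor:main}, $X$ is nevertheless eci. We show that it needs more than $\dim\pi_{od}(X)=4$ cones. Write $\hat a,\hat x,\dots$ for the dual basis of $L$, and put
$$\bar H=H/(\hat u,\hat v,\hat w,\hat a\hat b).$$
This has basis $\hat x^n,\hat a\hat x^n,\hat b\hat x^n$ for $n\geq0$, and $[\hat x^n,\hat a]=\pm n\hat b\hat x^{n-1}$. Hence $\bar H$ is infinite dimensional and has no non-zero central element of positive even degree.

Suppose $C^*(X)=M_0,M_1,\dots,M_4$ are successive cones with $M_4$ small. As in the proof of Corollary \ref{cor:main}, we may work over $C^*(X\times X)$. The $H$-bimodules $N_i=H_*\Phi M_i$ have Gelfand--Kirillov dimension at most $4-i$, by \cite[9.3]{GHS}. We claim that up to shift $N_i=H/I_i$, where the ideal $I_i$ maps to zero in $\bar H$, and that $N_i$ has projective dimension at most $i$ over $U=U(L_{ev})$.

This holds for $N_0=H$. Given it for $i$, the next self-map acts on $N_i$ as a central element $z$ of non-zero degree. The kernel $N'$ of $z$ has Gelfand--Kirillov dimension less than $4-i$. Since $U$ is the enveloping algebra of a $4$-dimensional Lie algebra, $\Ext^j_U(N',U)=0$ for $j\leq i$ \cite[Chapter 2]{Bj}. Thus $N'$ has no non-zero map to $N_i$, and so $N'=0$. The element $z$ is therefore regular, hence of positive even degree, and it maps to zero in $\bar H$. Since $N_{i+1}=N_i/(z)$, the claim follows. But then the finite dimensional module $N_4$ maps onto $\bar H$, a contradiction.
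\end{example}

\subsection{Separating zci from purity.}

\begin{example}\label{eg:notpure}
Let $B_1=\Lambda(s,t,y_1,y_2,y_3)$, with $s,t$ cocycles of codegree $2$ and
$$dy_1=s^2,\qquad dy_2=st,\qquad dy_3=t^2.$$
Its cohomology is non-zero in codegrees $0,2,5$ and $7$. The pure algebra $B=B_1\otimes B_1$ thus has $H^{11}(B)=0$, and has a top class $[\omega]$ in codegree $14$. Let $X$ be the elliptic space with minimal model $R=B\otimes\Lambda(w)$, where $dw=\omega$.

The derivation $\partial/\partial w$ commutes with $d$. For each of the six odd generators $y$ of $B$, the element $\partial\omega/\partial y$ is a cocycle of codegree $11$, and so equals $dg$ for some $g\in B$. Then $\partial/\partial y-g\,\partial/\partial w$ commutes with $d$. Every element of $\pi_{od}(X)$ is therefore a Gottlieb element, and $X$ is zci by Theorem \ref{thm:zci}.

If $X$ were pure, its minimal model would have a pure set of generators. The generator of codegree $13$ would be $\lambda w+g$ with $\lambda\neq0$ and $g\in B$, and $\lambda\omega+dg$ would be a polynomial in the generators of codegree $2$. This is impossible, because the subalgebra of $H^*(B)$ generated by $H^2(B)$ vanishes above codegree $4$.
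\end{example}

\begin{thebibliography}{99}

\bibitem{BGS} D.J.Benson, J.P.C.Greenlees and S.Shamir ``Complete intersections and mod $p$ cochains.'' Algebr. Geom. Topol. 13 (2013), 61--114.

\bibitem{Bj} J.-E.Bj\"ork ``Rings of differential operators.'' North-Holland (1979).

\bibitem{BILP} B.Briggs, S.B.Iyengar, J.C.Letz and J.Pollitz ``Locally complete intersection maps and the proxy small property.'' arXiv:2007.08562.

\bibitem{BIS} B.Briggs, S.B.Iyengar and G.Stevenson ``Proxy-small objects present compactly generated categories.'' arXiv:2411.07328.

\bibitem{BL} M.K.Brown and J.Lyle ``Derived complete intersections and polynomial growth of Betti numbers over dg-algebras.'' arXiv:2605.11105.

\bibitem{DGI1} W.G.Dwyer, J.P.C.Greenlees and S.Iyengar ``Duality in algebra and topology.'' Adv. Math. 200 (2006), 357--402.

\bibitem{DGI2} W.G.Dwyer, J.P.C.Greenlees and S.Iyengar ``Finiteness in derived categories of local rings.'' Comment. Math. Helv. 81 (2006), 383--432.

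\bibitem{FHTell} Y.F\'elix, S.Halperin and J.-C.Thomas ``Elliptic Hopf algebras.'' J. London Math. Soc. (2) 43 (1991), 545--555.

\bibitem{FHTengel} Y.F\'elix, S.Halperin and J.-C.Thomas ``Engel elements in the homotopy Lie algebra.'' J. Algebra 144 (1991), 67--78.

\bibitem{FHT} Y.F\'elix, S.Halperin and J.-C.Thomas ``Rational homotopy theory.'' Graduate Texts in Mathematics 205, Springer (2001).

\bibitem{FT} Y.F\'elix and J.-C.Thomas ``Monoid of self-equivalences and free loop spaces.'' Proc. Amer. Math. Soc. 132 (2004), 305--312.

\bibitem{GHS} J.P.C.Greenlees, K.Hess and S.Shamir ``Complete intersections in rational homotopy theory.'' arXiv:0906.3247 (2009); revised version in J. Pure Appl. Algebra 217 (2013), 636--663.

\bibitem{Gu} T.H.Gulliksen ``A homological characterization of local complete intersections.'' Compositio Math. 23 (1971), 251--255.

\bibitem{Le} J.C.Letz ``Local to global principles for generation time over commutative noetherian rings.'' Homology Homotopy Appl. 23 (2021), 165--182.

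\bibitem{MM} J.Milnor and J.C.Moore ``On the structure of Hopf algebras.'' Ann. of Math. (2) 81 (1965), 211--264.

\bibitem{Ne} A.Neeman ``The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel.'' Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 547--566.

\bibitem{Po} J.Pollitz ``The derived category of a locally complete intersection ring.'' Adv. Math. 354 (2019), 106752.

\bibitem{Ri} C.M.Ringel ``Representations of $K$-species and bimodules.'' J. Algebra 41 (1976), 269--302.

\bibitem{Sh} S.Shamir ``A spectral sequence for the Hochschild cohomology of a coconnective dga.'' arXiv:1011.0600.

\end{thebibliography}
\end{document}
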